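\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tg}{tg}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\baselineskip=14pt
\title[Units of group rings and free pro-$p$ groups]{Units of group rings, the Bogomolov multiplier, and free pro-$p$ groups}
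\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of normalized units of $\FF_q[\pi]$, where $\pi$ is a finite $p$-group and $q$ is a power of $p$. Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik deduced from Oliver's computation of $\K_1$ of $p$-adic group rings that
\[
|G_{\ab}|=q^{\kk(\pi)-1}|\B_0(\pi)|,
\]
where $\kk(\pi)$ is the class number and $\B_0(\pi)$ is the Bogomolov multiplier. We give a short self-contained proof that needs no $\K$-theory. It expresses the linear characters of $G$ through class functions on a free pro-$p$ group and then counts these functions.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Every finite dimensional nilpotent algebra $A$ over a finite field gives rise to a finite group $1+A$, known as an \emph{algebra group}. The orbit method suggests that its irreducible characters of degree $d$ should be as numerous as its coadjoint orbits of size $d^2$. This is the \emph{fake degree conjecture} of Isaacs. For $d=1$ it predicts that $(1+A)_{\ab}$ has the same order as $A/[A,A]_L$. (Our conventions are $[a,b]_L=ab-ba$, $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$.)

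Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik tested this prediction on group rings. Let $\pi$ be a finite $p$-group with $\kk(\pi)$ conjugacy classes, let $q$ be a power of $p$, and let $I_{\FF_q}$ be the augmentation ideal of $\FF_q[\pi]$. The predicted order is then $q^{\kk(\pi)-1}$, and they found the true one.

\begin{theorem}[\cite{GJJ}]\label{t:main}
For every finite $p$-group $\pi$ and every power $q$ of $p$,
\[
|(1+I_{\FF_q})_{\ab}|=q^{\kk(\pi)-1}|\B_0(\pi)|.
\]
\end{theorem}

Here $\B_0(\pi)$ is the \emph{Bogomolov multiplier}, the group of those classes in $\HH^2(\pi,\QQ/\ZZ)$ whose restriction to each abelian subgroup is zero. For every $p$ it is nonzero for some $\pi$ \cite{Bog}, so the conjecture fails in every characteristic.

The purpose of this note is to prove Theorem \ref{t:main} directly. The only earlier proof known to us is that of \cite{GJJ}, which also appears in \cite{Gar}. It lifts the problem to $\K_1(W[\pi])$, where $W$ is the unramified extension of $\ZZ_p$ with residue field $\FF_q$. It then quotes two theorems of Oliver \cite[Theorems 2 and 3]{Oli80}, together with results on relative $\K_1$ and on torsion in $\K_1$. The first theorem gives the kernel and cokernel of the integral logarithm on $\K_1(W[\pi])$, and the second identifies $\SK_1(W[\pi])$ with $\B_0(\pi)$. The difficulty lies in these two theorems, which are proved by inductions along central extensions (see also \cite{Oli88,CPT}).

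We apply the integral logarithm only to \emph{free} pro-$p$ groups $F$. There it can be inverted degree by degree, thanks to the formula $\log g=\lim_s (g^{p^s}-1)/p^s$. As a result, the linear characters of $1+I_{\FF_q}$ that are trivial on $\pi=F/R$ are described by class functions on $F$ satisfying two explicit identities. The restriction of such a function to $R$ determines an element of $\B_0(\pi)$. Once this restriction is fixed, there remain $q$ choices for each nontrivial conjugacy class of $\pi$. This accounts for both factors in the formula. No induction on $\pi$ is needed, and $p=2$ requires no separate treatment. The outside results that we use are textbook ones: the power series description of $\ZZ_p[[F]]$, the Baker--Campbell--Hausdorff formula, Pontryagin duality, and the five-term exact sequence.

Our description of the characters also shows what happens when the field grows.

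\begin{theorem}\label{t:fields}
Let $G_q=1+I_{\FF_q}$ and $l=q^m$. Then
\[
(G_q\cap G_l')/G_q'\cong \B_0(\pi)/m\B_0(\pi).
\]
\end{theorem}

This is a reformulation of results obtained in \cite{GJJ} with the transfer in $\K$-theory. It is not needed for Theorem \ref{t:main}.

Several of our ingredients are due to others. The integral logarithm was introduced by Oliver \cite{Oli80} and Taylor \cite{Tay}. Lemma \ref{l:integral} is their integrality theorem, and we reprove it by the usual count of cyclic words (compare \cite[Theorem 6.2]{Oli88}). Proposition \ref{p:free} is the analogue for free pro-$p$ groups of \cite[Theorem 2]{Oli80}. The case of one generator goes back to Coleman \cite{Col}, and versions for Iwasawa algebras have been derived from Oliver's theorem by passing to the limit, for instance in \cite{Kak}. The fibre product in Lemma \ref{l:descent} imitates the double ring of relative $\K$-theory, and the description of $\B_0(\pi)$ by a presentation is dual to the Hopf-type formula of \cite{Mor}. Our contribution is the direct proof in the free case and the passage from there to $\FF_q[\pi]$, which together replace both of Oliver's theorems.

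\section{Proofs of the results}

Let $W=\ZZ_p[\zeta]$, where $\zeta$ is a primitive $(q-1)$-th root of unity, so that $W/pW=\FF_q$. Let $\varphi$ be the automorphism of $W$ with $\varphi(\zeta)=\zeta^p$, and let $\Tr$ be the trace to $\ZZ_p$. Consider the discrete groups
\[
\TT=\QQ_p/\ZZ_p\ \subseteq\ D=W[1/p]/W .
\]
Since $W$ is unramified, the pairing $(\lambda,\delta)\mapsto\Tr(\lambda\delta)$ identifies $D$ with $\Hom(W,\TT)$. The fixed points of $\varphi$ are $\ZZ_p$ in $W$ and $\TT$ in $D$.

A \emph{character} of a pro-$p$ group $H$ is a continuous homomorphism $H\to\TT$, and $\widehat H$ is the group of characters. We write $\cC(H)$ for the group of continuous class functions $f\colon H\to D$ with $f(1)=0$. Thus $\widehat H\subseteq\cC(H)$.

\subsection{The logarithm of a free pro-$p$ group}
Let $F$ be the free pro-$p$ group on $g_1,\dots,g_d$. Its completed group algebra $\Lambda=W[[F]]$ is the algebra of power series over $W$ in the noncommuting variables $x_i=g_i-1$, with the topology of coefficientwise convergence \cite[I.1.5]{Ser}. The augmentation ideal $J$ consists of the series without constant term, and $1+J$ is a pro-$p$ group containing $F$.

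The quotient of $\Lambda$ by the closed span of all Lie brackets is
\[
T=\prod_{n\ge0}T_n,
\]
where $T_n$ is the free $W$-module on the monomials of degree $n$ taken up to cyclic rotation. We embed $T$ in $V=\prod_n T_n[1/p]$, which carries the product topology. The image in $V$ of a power series $a$ over $W[1/p]$ is denoted by $\bar a$. We write $T_{\ge n}$ and $V_{\ge n}$ for the parts of degree at least $n$.

The rule $\lambda g\mapsto\varphi(\lambda)g^p$, for $\lambda\in W$ and $g\in F$, defines a continuous additive map $\Phi\colon\Lambda\to\Lambda$. It acts on $T$, because $(gh)^p$ and $(hg)^p$ are conjugate. Moreover, $\Phi(J^n)\subseteq J^n$. To see this, note that $\Phi(x_{i_1}\cdots x_{i_n})$ is obtained by substituting $y_j=x_{i_j}$ in the noncommutative polynomial
\[
\sum_{S\subseteq\{1,\dots,n\}}(-1)^{n-|S|}\Big(\prod_{j\in S}(1+y_j)\Big)^p .
\]
This polynomial vanishes when any one $y_j$ is set to zero, so each of its monomials involves all $n$ variables.

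Hence $\Phi$ extends continuously to $V=\varprojlim\,(T/T_{\ge n})[1/p]$. Put $\Psi=\Phi/p$ and define the \emph{integral logarithm}
\[
\Gamma\colon 1+J\to V_{\ge1},\qquad \Gamma(u)=(1-\Psi)\,\overline{\log u}.
\]
By the Baker--Campbell--Hausdorff formula, $\log uv-\log u-\log v$ is a convergent sum of Lie brackets. So $u\mapsto\overline{\log u}$ and $\Gamma$ are continuous homomorphisms.

\begin{lemma}\label{l:integral}
The values of $\Gamma$ lie in $T_{\ge1}$.
\end{lemma}

\begin{proof}
For $a\in J$ we have
\[
-\Gamma(1-a)=\sum_{p\nmid m}\frac{\overline{a^m}}{m}+\sum_{m\ge1}\frac{\overline{a^{pm}}-\Phi(\overline{a^m})}{pm}.
\]
It is therefore enough to show that $\overline{a^{pm}}-\Phi(\overline{a^m})\in pmT$ for all $a\in\Lambda$. By continuity we may assume that $a=a_1+\dots+a_s$, where each $a_i$ has the form $\zeta^jg$ with $g\in F$, and repetitions are allowed.

For a word $w$ in the letters $1,\dots,s$, let $a_w$ be the corresponding product of the $a_i$. Then $\Phi(a_w^j)=a_w^{pj}$ for all $j$. Let $P_e$ be a set of representatives, up to rotation, of the words of length $e$ that are not proper powers. Expanding $a^m$ and collecting the words of length $m$ into rotation classes gives
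\[
\overline{a^m}=\sum_{e\mid m}e\sum_{w\in P_e}\overline{a_w^{m/e}}.
\]
In $\overline{a^{pm}}-\Phi(\overline{a^m})$ all terms with $e\mid m$ cancel. The remaining $e$ divide $pm$ but not $m$, so they lie in $pm\ZZ_p$.
\end{proof}

A function $f\in\cC(F)$ extends to a continuous $W$-linear map $\Lambda\to D$ that kills $1$ and all Lie brackets. We may thus view it as a map $f\colon T_{\ge1}\to D$. Every continuous $W$-linear map $T_{\ge1}\to D$ arises in this way, from the function that it induces on the elements $\overline{g-1}$. Since $D=\Hom(W,\TT)$, the characters of $T_{\ge1}$ are exactly the maps $\Tr\circ f$. We set
\[
\chi_f=\Tr\circ f\circ\Gamma\in\widehat{1+J}.
\]
This construction is natural. If $\alpha\colon E\to F$ is a homomorphism of finitely generated free pro-$p$ groups, then the induced algebra map commutes with $\Phi$ and $\log$, and so $\chi_f\circ\alpha=\chi_{f\circ\alpha}$.

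\begin{proposition}\label{p:free}
The homomorphism $f\mapsto\chi_f$ maps $\cC(F)$ onto the group of characters of $1+J$ that are trivial on $F$. Its kernel is $\widehat F$.
\end{proposition}

\begin{proof}
Let $\Psi_n$ be the operator induced by $\Psi$ on $V_{\ge n}/V_{\ge n+1}=T_n[1/p]$. If $a\in J^n$ has homogeneous component $a_n$ in degree $n\ge1$, then
\begin{equation}\label{e:leading}
\Gamma(1+a)\equiv(1-\Psi_n)\,\overline{a_n}\pmod{V_{\ge n+1}}.
\end{equation}
By Lemma \ref{l:integral}, $\Psi_n$ preserves $T_n$. The operator $\Psi_1$ just applies $\varphi$ to the coefficients, since $(1+x_i)^p-1\equiv px_i\pmod{J^2}$.

We claim that \emph{$1-\Psi_n$ is bijective on $T_n$ for $n\ge2$.} For $g\in F$ we have, as $s\to\infty$,
\begin{equation}\label{e:limit}
\Psi^s(\overline{g-1})=\frac{\overline{g^{p^s}-1}}{p^s}
=\sum_{j\ge1}\binom{p^s-1}{j-1}\frac{\overline{(g-1)^j}}{j}\ \longrightarrow\ \overline{\log g}.
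\end{equation}
Since $(g-1)(h-1)=(gh-1)-(g-1)-(h-1)$, it follows that
\[
\Psi^s\big(\overline{(g-1)(h-1)}\big)\ \longrightarrow\ \overline{\log gh}-\overline{\log g}-\overline{\log h}=0 .
\]
Every monomial of degree at least $2$ lies in the square of the augmentation ideal of $\ZZ[F]$, and so is an integral combination of such products $(g-1)(h-1)$. As $\Psi$ is semilinear, $\Psi_n^s\to0$ on $T_n$ for $n\ge2$. Hence $\sum_{s\ge0}\Psi_n^s$ inverts $1-\Psi_n$, which proves the claim.

By \eqref{e:leading} and the claim, for $n\ge2$ any element of $T_{\ge n}$ agrees modulo $T_{\ge n+1}$ with an element of $\Gamma(1+J^n)$. Successive approximation gives $\Gamma(1+J^2)=T_{\ge2}$, and therefore
\begin{equation}\label{e:image}
\Gamma(1+J)=(1-\Psi_1)T_1\oplus T_{\ge2}.
\end{equation}

Next we show that $\ker\Gamma$ equals the closed subgroup $N$ generated by $F$ and the commutators of $1+J$. The limit $\overline{\log g}$ in \eqref{e:limit} is fixed by $\Psi$, so $\Gamma(F)=0$ and $N\subseteq\ker\Gamma$. For the converse it suffices to show that every $u=1+a\in\ker\Gamma$ with $a\in J^n$ is congruent modulo $J^{n+1}$ to an element of $N$.

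If $n=1$, then \eqref{e:leading} shows that $a_1=\sum\lambda_ix_i$ with $\lambda_i\in\ZZ_p$, and $u\equiv g_1^{\lambda_1}\cdots g_d^{\lambda_d}$. If $n\ge2$, then \eqref{e:leading} and the claim give $\overline{a_n}=0$. So $a_n$ is a sum of terms $\lambda[v,w]_L$, where $\lambda\in W$ and $v,w$ are nonconstant monomials of total degree $n$. Then $u$ is congruent to the product of the corresponding commutators $[1+\lambda v,1+w]$. Thus $\ker\Gamma=N$.

The characters of $1+J$ trivial on $F$ are therefore the characters of the closed subgroup $\Gamma(1+J)$ of $T_{\ge1}$. These extend to $T_{\ge1}$, so they are exactly the $\chi_f$.

Finally, $\chi_f=0$ if and only if $\Tr\circ f$ kills both summands in \eqref{e:image}. It kills the $W$-module $T_{\ge2}$ if and only if $f$ kills all products $(g-1)(h-1)$, that is, $f\colon F\to D$ is a homomorphism. It kills $(1-\Psi_1)T_1$ if and only if $\Tr\big((\lambda-\varphi(\lambda))f(g_i)\big)=0$ for all $\lambda$ and $i$. This says that each $f(g_i)$ is fixed by $\varphi$, that is, lies in $\TT$.
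\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Write $\pi=F/R$ with $F$ as above, and put $G=1+I_{\FF_q}$. The map $\Lambda\to\FF_q[\pi]$ induces a surjection $1+J\to G$. For a pro-$p$ group $H$, define an operator $\theta$ on $\cC(H)$ by
\[
(\theta f)(g)=p\,\varphi(f(g))-f(g^p).
\]

\begin{lemma}\label{l:descent}
Let $f\in\cC(F)$. The character $\chi_f$ factors through $G$ if and only if
\begin{enumerate}
\item[(a)] $\theta f=0$, and
\item[(b)] $f(r)\in\TT$ and $f(gr)=f(g)+f(r)$ for all $g\in F$ and $r\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the kernel of $\Lambda\to W[\pi]$, which is the closed $W$-span of the elements $gr-g$. The kernel of $1+J\to G$ is $1+pJ+\mathfrak r=(1+pJ)(1+\mathfrak r)$. We show that (a) expresses the vanishing of $\chi_f$ on the first factor, and (b) its vanishing on the second.

The numbers $p^m/m$ and $p^m/m!$ lie in $p\ZZ_p$ for all $m\ge1$, also when $p=2$. So the $J$-adically convergent series $\log$ and $\exp$ are inverse bijections between $1+pJ$ and $pJ$, and $\Gamma(1+pJ)=(p-\Phi)T_{\ge1}$. For $\lambda\in W$ and $g\in F$ we have
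\[
\Tr f\big((p-\Phi)(\lambda\,\overline{(g-1)})\big)
=\Tr\big(p\lambda f(g)-\varphi(\lambda)f(g^p)\big)
=\Tr\big(\varphi(\lambda)\,(\theta f)(g)\big).
\]
Hence $\chi_f$ is trivial on $1+pJ$ if and only if (a) holds.

The group $P=\{(g,gr)\mid g\in F,\ r\in R\}$ is open in $F\times F$, hence finitely generated. Choose a finitely generated free pro-$p$ group $E$ and a surjection $(\alpha,\beta)\colon E\to P$. The image of $W[[E]]$ in $\Lambda\times\Lambda$ is the closed $W$-span of the pairs $(g,g)$ and $(0,gr-g)$, which is $\{(a,b)\mid a-b\in\mathfrak r\}$. So, if $J_E$ is the augmentation ideal of $W[[E]]$, then $1+J_E$ maps onto the set of all pairs of elements of $1+J$ that are congruent modulo $\mathfrak r$.

Consequently, $\chi_f$ is trivial on $1+\mathfrak r$ if and only if $\chi_f\circ\beta=\chi_f\circ\alpha$. By naturality and Proposition \ref{p:free} for $E$, this holds if and only if $f\circ\beta-f\circ\alpha\in\widehat E$. Equivalently,
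\[
(g,gr)\mapsto f(gr)-f(g)
\]
is a character of $P$. If it is a character, then the factorization $(g,gr)=(g,g)(1,r)$ gives (b). Conversely, (b) implies that $f|_R$ is an $F$-invariant character of $R$, and then $(g,gr)\mapsto f(r)$ is a character of $P$.
\end{proof}

Let $\cH$ be the kernel of $\theta$ on $\cC(\pi)$.

\begin{lemma}\label{l:count}
The operator $\theta$ is surjective on $\cC(\pi)$, and $|\cH|=q^{\kk(\pi)-1}$.
\end{lemma}

\begin{proof}
To solve $\theta f=h$, go through the nontrivial conjugacy classes in order of increasing element order. When the class of $g$ is reached, $f(g^p)$ is already known. The equation $p\,\varphi(f(g))=f(g^p)+h(g)$ then has exactly $q$ solutions $f(g)\in D$.
\end{proof}

Let $X$ be the group of characters of $G$ that are trivial on $\pi$. The next result is a dual form of the exact sequence in \cite[\S2.1]{GJJ}.

\begin{theorem}\label{t:sequence}
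There is an exact sequence
\[
0\longrightarrow\widehat\pi\longrightarrow\cH\longrightarrow X\longrightarrow\B_0(\pi)\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Let $\cF$ be the group of all $f\in\cC(F)$ satisfying (a) and (b). Proposition \ref{p:free} and Lemma \ref{l:descent} give $X\cong\cF/\widehat F$.

We have $\HH^2(\pi,\QQ/\ZZ)=\HH^2(\pi,\TT)$, and $\HH^2(F,\TT)=0$ because $F$ is free. So the five-term exact sequence \cite[I.2.6]{Ser} reads
\[
0\longrightarrow\widehat\pi\longrightarrow\widehat F\longrightarrow(\widehat R)^F\xrightarrow{\ \tg\ }\HH^2(\pi,\TT)\longrightarrow0 .
\]
Up to sign, $\tg\psi$ is the class of the central extension of $\pi$ obtained by pushing out $F$ along $\psi\colon R\to\TT$. As $\TT$ is divisible, a central extension of an abelian group by $\TT$ splits exactly when it is abelian. Hence the preimage of $\B_0(\pi)$ under $\tg$ is
\[
\cB=\{\psi\in(\widehat R)^F\mid \psi([x,y])=0\text{ for all }x,y\in F\text{ with }[x,y]\in R\}.
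\]
We claim that restriction to $R$ gives an exact sequence
\begin{equation}\label{e:restriction}
0\longrightarrow\cH\longrightarrow\cF\longrightarrow\cB\longrightarrow0 .
\end{equation}
If $f\in\cF$ and $[x,y]\in R$, then $f(x)=f(x^y)=f(x)+f([x,y])$ by (b). So $f|_R\in\cB$. Also by (b), $f|_R=0$ if and only if $f$ is a function on $\pi$, so the kernel is $\cH$.

For surjectivity, let $\psi\in\cB$. Lift representatives of the conjugacy classes of $\pi$ to elements $t_1=1,t_2,\dots,t_{\kk(\pi)}$ of $F$, and put
\[
f_0(t_i^y\,r)=\psi(r)\qquad(y\in F,\ r\in R).
\]
This is well defined: if $t_i^yr=t_i^zr'$, then $r=[t_i^y,y^{-1}z]\,r'$, and so $\psi(r)=\psi(r')$. The function $f_0$ is a class function because $\psi$ is $F$-invariant. It extends $\psi$, satisfies (b), and is constant on the cosets of the open subgroup $\ker\psi$.

Since $(gr)^p=g^p\,r^{g^{p-1}}\cdots r^g\,r$, replacing $g$ by $gr$ adds $p\psi(r)$ both to $f_0(g^p)$ and to $p\,\varphi(f_0(g))$. Thus $\theta f_0\in\cC(\pi)$. By Lemma \ref{l:count}, $\theta f_0=\theta f_1$ for some $f_1\in\cC(\pi)$. Then $f_0-f_1$ lies in $\cF$ and restricts to $\psi$. This proves \eqref{e:restriction}.

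Dividing \eqref{e:restriction} by its exact subsequence $0\to\widehat\pi\to\widehat F\to\ker\tg\to0$ gives $0\to\cH/\widehat\pi\to X\to\B_0(\pi)\to0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The natural map from $G$ to the unit group of the commutative ring $\FF_q[\pi_{\ab}]$ shows that $\pi_{\ab}$ embeds in $G_{\ab}$. Hence $\widehat G/X\cong\widehat\pi$. By Theorem \ref{t:sequence} and Lemma \ref{l:count},
\[
|G_{\ab}|=|\widehat\pi|\,|X|=|\cH|\,|\B_0(\pi)|=q^{\kk(\pi)-1}|\B_0(\pi)|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:fields}}
We use one presentation $\pi=F/R$ for both fields and indicate the field by a subscript. The relative trace $\tau\colon D_l\to D_q$ is $W_q$-linear, commutes with $\varphi$, and is multiplication by $m$ on $\TT$. Since $\Gamma_l$ extends $\Gamma_q$, the restriction of $\chi_f\in X_l$ to $G_q$ is $\chi_{\tau\circ f}$. In the sequences of Theorem \ref{t:sequence}, restriction $X_l\to X_q$ is therefore compatible with $\tau\colon\cH_l\to\cH_q$ and with multiplication by $m$ on $\B_0(\pi)$.

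The map $\tau\colon\cH_l\to\cH_q$ is onto. Indeed, given $h\in\cH_q$, construct $f\in\cH_l$ class by class as in Lemma \ref{l:count}. If $\tau f(g^p)=h(g^p)$, then every admissible value of $f(g)$ satisfies $p(\tau f(g)-h(g))=0$. On elements killed by $p$, the map $\tau$ is the surjective trace $\FF_l\to\FF_q$. So we can choose $f(g)$ with $\tau f(g)=h(g)$.

It follows that the cokernel of $X_l\to X_q$ is $\B_0(\pi)/m\B_0(\pi)$. The map $\widehat{G_l}\to\widehat{G_q}$ has the same cokernel, because $\widehat G/X\cong\widehat\pi$ over both fields. This cokernel is dual to the kernel of $(G_q)_{\ab}\to(G_l)_{\ab}$, which is $(G_q\cap G_l')/G_q'$. \qed

\medskip
To recover the statements of \cite{GJJ}, let $\mathbf G=1+I_{\overline{\FF}_p}$. Its derived subgroup is the union of the groups $G_l'$, so $\mathbf G'(\FF_q)=G_q\cap G_l'$ when $m$ is sufficiently divisible. Theorems \ref{t:main} and \ref{t:fields} then give $\mathbf G'(\FF_q)/G_q'\cong\B_0(\pi)$ and $|G_q:\mathbf G'(\FF_q)|=q^{\kk(\pi)-1}$. They also show that $\mathbf G'(\FF_q)\subseteq G_{q^m}'$ if and only if $\exp\B_0(\pi)$ divides $m$.

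\begin{thebibliography}{99}

\bibitem{Bog} F. A. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem{CPT} T. Chinburg, G. Pappas and M. J. Taylor, \emph{$\K_1$ of a $p$-adic group ring II. The determinantal kernel $\SK_1$}, arXiv:1303.5337.

\bibitem{Col} R. F. Coleman, \emph{Division values in local fields}, Invent. Math. \textbf{53} (1979), 91--116.

\bibitem{Gar} J. Garc\'ia-Rodr\'iguez, \emph{Representation growth}, arXiv:1612.06178.

\bibitem{GJJ} J. Garc\'ia-Rodr\'iguez, A. Jaikin-Zapirain and U. Jezernik, \emph{Units of group rings, the Bogomolov multiplier, and the fake degree conjecture}, arXiv:1502.03242.

\bibitem{Kak} M. Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, arXiv:1008.0142.

\bibitem{Mor} P. Moravec, \emph{Unramified Brauer groups of finite and infinite groups}, Amer. J. Math. \textbf{134} (2012), 1679--1704.

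\bibitem{Oli80} R. Oliver, \emph{$\SK_1$ for finite group rings: II}, Math. Scand. \textbf{47} (1980), 195--231.

\bibitem{Oli88} R. Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge University Press, 1988.

\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{Tay} M. J. Taylor, \emph{Classgroups of group rings}, London Math. Soc. Lecture Note Ser. 91, Cambridge University Press, 1984.

\end{thebibliography}
\end{document}
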